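\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\AH}{A_{\mathbb H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Large isoperimetric regions by horoball comparison]{Large isoperimetric regions in asymptotically hyperbolic manifolds with $R\geq -6$: a proof by horoball comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji, Shi and Zhu proved a dichotomy for large isoperimetric regions in a $3$-manifold with $R\geq-6$ that is asymptotic to Anti-de Sitter--Schwarzschild of positive mass. Either the regions exhaust the manifold, or their boundaries subconverge to a union of strongly stable conformal planes of mean curvature $2$. We give a short proof. The main step, that the regions cannot drift to infinity, follows from one explicit competitor, a horoball with rescaled horizontal slices. We use neither inverse mean curvature flow, nor the renormalized volume, nor a positive mass theorem.
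\end{abstract}

\maketitle

\section{Introduction}

We work in the following class of manifolds. Let $\sigma$ be the round metric on $\mathbb S^2$ and let $\bar g=dr^2+\sinh^2r\,\sigma$ be the hyperbolic metric.

\begin{defi}\label{ah}
A connected, complete, oriented, noncompact Riemannian manifold $(M^3,g)$ is \emph{asymptotically hyperbolic} (AH) if, outside a compact set, it consists of finitely many ends, each diffeomorphic to the exterior of a ball in $\mathbb R^3$, on which
$$
g=\bar g+\frac{h}{3\sinh r}+Q,\qquad \sum_{j=0}^2|\bar\nabla^jQ|_{\bar g}=o(e^{-3r}).
$$
Here $h$ is a symmetric $2$-tensor on $\mathbb S^2$.
\end{defi}

The term containing $h$ has $\bar g$-norm of order $e^{-3r}$. So we ask only that the remainder be of lower order than this term, and the manifolds of \cite[Definition 1.1]{JSZ} are included.

Write $|E|$ and $P(E)$ for the volume and perimeter of $E\subset M$. The isoperimetric profile is $A_g(v)=\inf\{P(E):|E|=v\}$, and a set attaining the infimum is an \emph{isoperimetric region}. The profile of $\mathbb H^3$ is denoted by $\AH$. We keep the standing convention of \cite[Section 1]{JSZ} that the isoperimetric regions considered are connected and have connected boundary. A sequence $\{D_i\}$ is an \emph{exhaustion} if each compact set lies in $D_i$ for all large $i$. It \emph{drifts to infinity} if each compact set is disjoint from $D_i$ for all large $i$.

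For a surface $S$ with unit normal $\nu$ and second fundamental form $A$, put $H=\tr A$ and $q=\Ric(\nu,\nu)+|A|^2$. As in \cite{JSZ}, $S$ is \emph{strongly stable} if
\begin{equation}\label{stab}
\int_Sq\phi^2\leq\int_S|\nabla\phi|^2
\end{equation}
for every smooth $\phi$ that equals a constant outside a compact set. Our purpose is to give a simpler proof of the main theorem of Ji, Shi and Zhu.

\begin{theo}[{\cite[Theorem 1.2]{JSZ}}]\label{main}
Let $(M^3,g)$ be AH with scalar curvature $R\geq-6$ and $h=m\sigma$, where $m>0$. For isoperimetric regions $D_i$ with $|D_i|\to\infty$, one of the following holds.
\begin{enumerate}
\item The sequence $\{D_i\}$ is an exhaustion of $M$.
\item Along a subsequence, $\Sigma_i=\p D_i$ converges locally smoothly, with multiplicity one, to a nonempty properly embedded surface. Each component of the limit is complete, noncompact and strongly stable, has $H=2$, and is conformally diffeomorphic to $\mathbb C$.
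\end{enumerate}
\end{theo}

The difficulty is to exclude drift. In \cite{JSZ} this is done by comparison with centered balls. These beat drifting regions because the renormalized volume of $M$ is positive, a global fact obtained, following Brendle and Chodosh \cite{BC,C}, from the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. Positivity has since been proved with Green functions under a topological hypothesis \cite{KOP}, and from Perelman's work without one \cite{Mc}. We do not need it. Our competitors stay at a large fixed distance from the center, where $g$ is close to $\bar g$, and a Taylor expansion gives the following.

\begin{theo}\label{gap}
Let $(M^3,g)$ be AH. Suppose that, on some end, $h=m\sigma$ with $m>0$ and $R\geq-6$ for large $r$. Then
$$\limsup_{v\to\infty}\big(A_g(v)-\AH(v)\big)<0.$$
\end{theo}

The analysis of the limit surface also becomes shorter. The vector field $\nabla r$ gives both compactness and $H=2$, and the cylinder is excluded because $\Ric+2g$ is nondegenerate near infinity. This removes the Brill--Noether genus bound, Huber's theorem and the Neves--Tian integral estimate, all of which are used in \cite{JSZ}. A few more lines recover the exhaustion criterion of that paper. It involves the Hawking mass
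$$m_H(\Sigma)=(16\pi)^{-3/2}\Area(\Sigma)^{1/2}\Big(16\pi-\int_\Sigma(H^2-4)\Big).$$

\begin{coro}[{\cite[Theorem 1.4]{JSZ}}]\label{hawking}
In Theorem \ref{main}, if the $\Sigma_i$ are spheres and $\sup_im_H(\Sigma_i)<\infty$, then $\{D_i\}$ is an exhaustion.
\end{coro}

Chodosh, Eichmair, Shi and Zhu \cite{CESZ} later proved that large isoperimetric regions are unique, for manifolds whose boundary is connected and is the only closed surface with $H=2$. Their proof builds on this criterion and on the flow estimates of \cite{C}. We do not reprove their theorem, nor the results of \cite{JSZ} on bounded volumes and on the expansion of the profile.

Several ideas below are borrowed. The overall plan, the area growth estimate and the passage to strong stability follow \cite{JSZ}, which adapts work of Eichmair and Metzger \cite{EM1,EM2}. Area minus twice volume is the brane action used in \cite{ACG}. The weight in Lemma \ref{compare} is the horoball limit of the potential that Miao and Tam \cite{MT} attach to a geodesic ball. The closest precedent for Section 3 is the study of outlying spheres in asymptotically flat manifolds by Brendle and Eichmair \cite{BE}. They too expand the area to second order in the mass and control the remainder of the metric by the sign of the scalar curvature. The use of the Codazzi equation in Proposition \ref{total} is as in \cite{Br}; compare \cite[Section 8]{C}.

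Section 2 constructs the limit surface. Section 3 proves Theorem \ref{gap} and excludes drift. Section 4 proves Theorem \ref{main} and Corollary \ref{hawking}. Constants $C$ do not depend on $i$ and may change from one occurrence to the next.

\section{Preliminaries}

We use the following classical results.

\begin{itemize}
\item[(F1)] An isoperimetric region in an AH $3$-manifold is, up to a null set, a bounded open set with smooth boundary. The boundary has constant mean curvature and satisfies \eqref{stab} for all $\phi$ of mean zero. See \cite{Mo} and \cite[Section 4]{EM2}.
\item[(F2)] Let $E_i$ be sets of finite perimeter in a complete Riemannian $3$-manifold. Suppose that, for a fixed $\Lambda$, we have $P(E_i)\leq P(E)+\Lambda|E\triangle E_i|$ whenever $E\triangle E_i$ is bounded. Then a subsequence converges in $L^1_{loc}$ to a set whose boundary is a properly embedded $C^{1,\alpha}$ surface, possibly empty. The boundaries converge locally in $C^{1,\alpha}$ with multiplicity one. This is the compactness and regularity theorem for almost minimizers; see \cite{T} and \cite[Part III]{Ma}.
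\item[(F3)] Let $S$ be a complete, connected, noncompact, oriented surface with Gauss curvature $K$. If $\int_S(|\nabla\phi|^2+K\phi^2)\geq0$ for all $\phi\in C^\infty_c(S)$, then $S$ is conformally $\mathbb C$ or $\mathbb C\setminus\{0\}$ \cite[Theorems 1 and 2]{FS}.
\item[(F4)] A complete surface $S$ of finite topology with $K\in L^1$ satisfies $\int_SK\leq2\pi\chi(S)$ \cite{CV}.
\end{itemize}
We also use that geodesic balls are isoperimetric in $\mathbb H^3$. Their mean curvature $\AH'(v)$ tends to $2$, so for $b$ in any bounded set
\begin{equation}\label{slope}
\AH(v+b)=\AH(v)+2b+o(1)\qquad(v\to\infty).
\end{equation}

Extend $r$ to a smooth positive function on $M$, and put $M_\rho=\{r<\rho\}$. Definition \ref{ah} gives
\begin{equation}\label{asy}
\begin{gathered}
|\nabla r|=1+O(e^{-3r}),\qquad \Ric+2g=O(e^{-3r}),\\
\nabla^2r=\coth r\,(g-dr^2)+O(e^{-3r}).
\end{gathered}
\end{equation}
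In this section $D_i$ are isoperimetric regions of volume $v_i\to\infty$, and $i$ is large. Let $H_i$ be the outward mean curvature of $\Sigma_i=\p D_i$. Since $\Delta r\to2$ at infinity and $P(M_\rho)/|M_\rho|\to2$, we have
\begin{equation}\label{cheeger}
\int_{D_i}\Delta r=(2+o(1))v_i,\qquad P(D_i)\leq(2+o(1))v_i.
\end{equation}
The first relation and the divergence theorem show that $P(D_i)\to\infty$.

\begin{lemm}\label{almost}
There is a constant $\Lambda$ such that $P(D_i)\leq P(E)+\Lambda|E\triangle D_i|$ for every bounded set $E$. Moreover, for all $\rho\geq0$,
\begin{equation}\label{growth}
\Area(\Sigma_i\cap M_\rho)\leq Ce^{2\rho},\qquad\int_{\Sigma_i\setminus M_\rho}e^{-3r}\leq Ce^{-\rho}.
\end{equation}
\end{lemm}

\begin{proof}
Put $\delta=|E\triangle D_i|$. Since $P(D_i)\leq3v_i$, we may assume that $P(E)\leq 3v_i$ and, taking $\Lambda\geq6$, that $\delta\leq v_i/2$. Let $E_\tau$ be the image of $E$ under the flow of $\nabla r$. As $\Delta r\geq1$ outside a compact set,
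$$\frac{d}{d\tau}|E_\tau|=\int_{E_\tau}\Delta r\geq|E_\tau|-C\geq\frac{v_i}4\qquad\text{whenever }|E_\tau|\geq\frac{v_i}2.$$
Hence $|E_\tau|=v_i$ for some $\tau$ with $|\tau|\leq4\delta/v_i\leq2$. Since $\nabla^2r$ is bounded,
$$P(D_i)\leq P(E_\tau)\leq(1+C|\tau|)P(E)\leq P(E)+12C\delta.$$
This proves the first claim. The choice $E=D_i\setminus M_\rho$, for almost every $\rho$, gives
$$\Area(\Sigma_i\cap M_\rho)\leq P(M_\rho)+\Lambda|M_\rho|,$$
and the area bound follows. Summing over the shells $M_{\rho+j+1}\setminus M_{\rho+j}$ gives the integral bound.
\end{proof}

\begin{lemm}\label{mean}
We have $H_i>2$ and $H_i\to2$.
\end{lemm}

\begin{proof}
At a maximum point of $r$ on $\overline{D_i}$, the surface $\Sigma_i$ touches a large coordinate sphere from inside. So $H_i\geq2\coth r-Ce^{-3r}>2$ there. The first variation formula and \eqref{asy} give
$$H_i\int_{D_i}\Delta r=\int_{\Sigma_i}\Div_{\Sigma_i}\nabla r\leq2P(D_i)+C\int_{\Sigma_i}e^{-2r}.$$
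By \eqref{growth} the last integral is at most $Ce^{2\rho}+3e^{-2\rho}v_i$ for every $\rho$, so it is $o(v_i)$. Now \eqref{cheeger} yields $H_i\leq2+o(1)$.
\end{proof}

\begin{prop}\label{limit}
Assume $R\geq-6$. After passing to a subsequence, $\{D_i\}$ is an exhaustion, or $\{D_i\}$ drifts to infinity, or $\Sigma_i$ converges locally smoothly with multiplicity one to a nonempty properly embedded surface $\Sigma$ with $H=2$ and $\int_\Sigma e^{-3r}<\infty$. In the last case each component $S$ of $\Sigma$ is complete, noncompact and strongly stable, and is conformally $\mathbb C$ or $\mathbb C\setminus\{0\}$.
\end{prop}

\begin{proof}
By Lemma \ref{almost}, (F2) applies. If the limit boundary $\Sigma$ is empty, the limit set is $M$ or $\emptyset$ and $\Sigma_i$ leaves every compact set. This gives the first two cases.

Otherwise Lemma \ref{mean} and Schauder estimates show that the convergence is smooth and that $H=2$ on $\Sigma$. By \eqref{growth}, $\int_\Sigma e^{-3r}<\infty$. A component $S$ is properly embedded and two-sided, hence complete and oriented. If $S$ were compact, the connected surface $\Sigma_i$ would be a small graph over $S$, contrary to $P(D_i)\to\infty$.

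Since $|A|^2\geq H^2/2\geq2$, we have $q\geq-Ce^{-3r}$ on $\Sigma_i$ and on $S$. In particular $\int_{\Sigma_i}q\geq-C$. Extend a given $\phi\in C_c^\infty(S)$ to a function in $C_c^\infty(M)$ that vanishes on $\Sigma\setminus S$. Its mean value $c_i$ on $\Sigma_i$ tends to $0$, and (F1) applied to $\phi-c_i$ gives
$$\int_{\Sigma_i}q\phi^2-2c_i\int_{\Sigma_i}q\phi-Cc_i^2\leq\int_{\Sigma_i}|\nabla\phi|^2.$$
In the limit we obtain \eqref{stab} for $\phi\in C_c^\infty(S)$. Let $\mathring A$ be the trace-free part of $A$. As $H=2$, the Gauss equation on $S$ reads
\begin{equation}\label{gauss}
q=\tfrac12\big(R+6+|\mathring A|^2\big)-K.
\end{equation}
So $q\geq-K$, and by (F3) $S$ is conformally $\mathbb C$ or $\mathbb C\setminus\{0\}$.

On both surfaces there are compactly supported logarithmic cut-off functions $0\leq\chi_j\leq1$, eventually equal to $1$ on each compact set, with $\int_S|\nabla\chi_j|^2\to0$. Let $\phi$ equal a constant $c$ outside a compact set. For large $j$,
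$$\int_Sq\chi_j^2\phi^2\leq\int_S|\nabla\phi|^2+c^2\int_S|\nabla\chi_j|^2.$$
The negative part of $q$ is integrable, so Fatou's lemma gives \eqref{stab} for $\phi$.
\end{proof}

\section{No drift to infinity}

The goal of this section is the following.

\begin{prop}\label{nodrift}
Under the hypotheses of Theorem \ref{main}, no subsequence of $\{D_i\}$ drifts to infinity.
\end{prop}

We deduce it from Theorem \ref{gap}, for which we need two lemmas. We use the half-space model $\bar g=z^{-2}(|dx|^2+dz^2)$, with $x\in\mathbb R^2$ and $z>0$, and the horoball
$$B=\{(x,z):z>0,\ |x|^2\leq p(z)\},\qquad p(z)=z(1-z).$$
It is a Euclidean ball of diameter $1$ with its lowest point removed. For a symmetric $2$-tensor $k$ on $B$, put
$$\|k\|=\sup_B\,z^{-2}\sum_{j=0}^2|\bar\nabla^jk|_{\bar g}.$$
The function $z^2$ is $\bar g$-integrable over both $B$ and $\p B$. So for a metric $\gamma$ on $B$ with $\|\gamma-\bar g\|$ small we can define
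$$F(\gamma)=\int_{\p B}(dA_\gamma-dA_{\bar g})-2\int_B(dV_\gamma-dV_{\bar g}).$$
The first lemma says that, to first order, raising the scalar curvature does not raise $F$.

\begin{lemm}\label{compare}
There are $\varepsilon_0,C>0$ with the following property. If $\|\gamma_j-\bar g\|\leq\varepsilon\leq\varepsilon_0$ for $j=0,1$, and $R(\gamma_1)\geq R(\gamma_0)$ on $B$, then
$$F(\gamma_1)\leq F(\gamma_0)+C\varepsilon\|\gamma_1-\gamma_0\|.$$
\end{lemm}

\begin{proof}
All operators and measures in this proof are those of $\bar g$. Let $k=\gamma_1-\gamma_0$. The linearizations of $F$ and $R$ at $\bar g$ are
$$F'(k)=\frac12\int_{\p B}\tr_{\p B}k-\int_B\tr k,\qquad R'(k)=\Div\Div k-\Delta\tr k+2\tr k.$$
The function $f=(|x|^2+z^2)/z$ is obtained from $1/z$ by inversion in the unit sphere, which is an isometry. Hence $\nabla^2f=f\bar g$ and $|\nabla f|=f$. Also $B=\{f\leq1\}$. So $w=(1-f)/2$ satisfies $0\leq w\leq\frac12$ on $B$, and
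$$\nabla^2w-(\Delta w)\bar g+2w\bar g=\bar g\ \text{ in }B,\qquad w=0,\quad\nabla w=-\tfrac12\nu\ \text{ on }\p B.$$
Integrating by parts twice,
\begin{equation}\label{green}
\int_BwR'(k)=\int_B\tr k+\int_{\p B}\big(\p_\nu w\,\tr k-k(\nabla w,\nu)\big)=-F'(k).
\end{equation}
To justify this, integrate over $B\cap\{z\geq\eta\}$ and let $\eta\to0$. The slice $B\cap\{z=\eta\}$ has area at most $\pi/\eta$, and the boundary integrand on it is $O(\eta^2)$.

In a $\bar g$-orthonormal frame, the area density, volume density and scalar curvature of $\gamma$ are fixed smooth functions of $\gamma-\bar g$ and its first two covariant derivatives. So the change in each from $\gamma_0$ to $\gamma_1$ is its linearization at $\bar g$, applied to $k$, plus $O(\varepsilon\|k\|z^4)$. Integrating and using \eqref{green}, we get
$$F(\gamma_1)-F(\gamma_0)+\int_Bw\big(R(\gamma_1)-R(\gamma_0)\big)=O(\varepsilon\|k\|).$$
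The integral is nonnegative, and the lemma follows.
\end{proof}

Next we compute $F$ in a model. For small $t>0$ define
$$s(z)=\big(1+\tfrac32tz^3\big)^{2/3},\qquad g_t=z^{-2}\big(s^2|dx|^2+dz^2\big),\qquad\Phi_t(x,z)=(s^{-1/2}x,z).$$
The metric $g_t$ is the planar Anti-de Sitter--Schwarzschild metric. The region $\Phi_t(B)\subset B$ is our competitor.

\begin{lemm}\label{model}
We have $R(g_t)=-6$ and $F(\Phi_t^*g_t)=-\dfrac{\pi}{315}\,t^2+O(t^3)$.
\end{lemm}

\begin{proof}
With $z=e^{-\tau}$ we have $g_t=d\tau^2+u^{4/3}|dx|^2$, where $u=e^{3\tau/2}+\frac32te^{-3\tau/2}$. Hence $R(g_t)=-\frac83u_{\tau\tau}/u=-6$.

The region $\Phi_t(B)=\{|x|^2\leq p/s\}$ is a solid of revolution. In the metric $g_t$, its boundary area and its volume between heights $z$ and $z+dz$ are
$$\pi z^{-2}\sqrt{4sp+(sp'-s'p)^2}\,dz\qquad\text{and}\qquad\pi z^{-3}sp\,dz.$$
Setting $s=1$ gives the same quantities for $(B,\bar g)$. Put
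$$y=s-1=tz^3-\tfrac14t^2z^6+O(t^3z^9),\qquad W=yp'-y'p,\qquad T=2yp+p'W.$$
Since $4p+(p')^2=1$, the expression under the root is $1+2T+W^2$. Both $T$ and $W$ are $O(tz^3)$, so the root equals $1+T+\frac12(W^2-T^2)+O(t^3z^9)$. As $\Phi_t$ preserves $z$, we obtain
\begin{equation}\label{two}
\frac1\pi F(\Phi_t^*g_t)=\int_0^1\frac{T-2y(1-z)}{z^2}\,dz+\int_0^1\frac{W^2-T^2}{2z^2}\,dz+O(t^3).
\end{equation}

The first integrand equals $2y(2-z^{-2})-(ypp'z^{-2})'$, and $ypp'z^{-2}$ vanishes at both endpoints. Up to $O(t^3)$, the first integral is therefore
$$2t\int_0^1(2z^3-z)\,dz-\frac{t^2}2\int_0^1(2z^6-z^4)\,dz=-\frac3{70}\,t^2.$$
Up to $O(t^2z^6)$ we have $W=tz^3(z-2)$ and $T=tz^3(-4z^2+7z-2)$, so that $W-T=-2tz^4(3-2z)$ and $W+T=-4tz^3(1-z)^2$. Up to $O(t^3)$, the second integral in \eqref{two} is therefore
$$4t^2\int_0^1z^5(3-2z)(1-z)^2\,dz=4t^2\Big(\frac3{168}-\frac2{252}\Big)=\frac5{126}\,t^2.$$
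Finally, $\frac5{126}-\frac3{70}=-\frac1{315}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gap}}]
\emph{Step 1: a horoball with $F<0$.} Identify the given end with the exterior of a ball in $\mathbb H^3$. For large $\ell$, choose half-space coordinates in which the center $r=0$ is the point $(0,e^\ell)$. Then $B\subset\{r\geq\ell\}$ lies in the end, and
$$2\cosh r=\frac{e^\ell}z\Big(1+e^{-2\ell}\big(|x|^2+z^2\big)\Big).$$
It follows that $r-\ell+\log z$ is $O(e^{-2\ell})$ on $B$, together with its $\bar g$-covariant derivatives. Put $t=\frac43me^{-3\ell}>0$. As $\ell\to\infty$,
$$g-\bar g=\frac m{3\sinh^3r}(\bar g-dr^2)+Q=2tz\,|dx|^2+o(t),$$
where the error is measured in $\|\cdot\|$. Since also $g_t-\bar g=2tz\,|dx|^2+O(t^2)$, we get $\|g-g_t\|=o(t)$.

Let $\gamma=\Phi_t^*g$. The maps $\Phi_t:B\to B$ preserve $z$, and their Euclidean derivatives of each order are bounded uniformly in $t$. Hence $\|\gamma-\Phi_t^*g_t\|=o(t)$. Moreover,
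$$\Phi_t^*g_t=z^{-2}\Big(s\,\Big|dx-\frac{s'}{2s}\,x\,dz\Big|^2+dz^2\Big),$$
and $s-1$ and $s'$ are $tz^2$ times smooth functions of $(t,z)$. Hence $\|\Phi_t^*g_t-\bar g\|=O(t)$. Because $R(\gamma)\geq-6=R(\Phi_t^*g_t)$, Lemmas \ref{compare} and \ref{model} give
$$F(\gamma)\leq-\frac\pi{315}\,t^2+o(t^2).$$
Fix $\ell$ so large that $F(\gamma)<0$.

\emph{Step 2: approximation by balls.} Write $F(\gamma)=a-2b$, where $a$ and $b$ are the area and volume integrals in the definition of $F$. For $0<\eta<1$ the set
$$B_\eta=\{|x|^2\leq(z-\eta)(1-z)\}\subset B$$
is a geodesic ball of $\bar g$. Its $\bar g$-volume $\bar v_\eta$ tends to infinity as $\eta\to0$. On any surface in $B$, the density of $dA_\gamma-dA_{\bar g}$ with respect to Euclidean area is a bounded continuous function of the point and the tangent plane. By dominated convergence, the compact region $\Phi_t(B_\eta)\subset M$ has volume $v_\eta=\bar v_\eta+b+o(1)$ and perimeter $\AH(\bar v_\eta)+a+o(1)$. By \eqref{slope},
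$$A_g(v_\eta)\leq\AH(\bar v_\eta)+a+o(1)=\AH(v_\eta)+F(\gamma)+o(1).$$
Since $v_\eta$ is continuous in $\eta$, it takes all large values. This proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{nodrift}}]
Suppose that $\rho_i=\inf_{D_i}r\to\infty$ along a subsequence. Then $D_i$ lies in an end, and we regard it as a subset of $\mathbb H^3$. We have $|g-\bar g|_{\bar g}\leq Ce^{-3r}$. By \eqref{growth} and $\int_{M\setminus M_\rho}e^{-3r}\leq Ce^{-\rho}$, the hyperbolic perimeter and volume of $D_i$ differ from $A_g(v_i)$ and $v_i$ by $O(e^{-\rho_i})$. The isoperimetric inequality in $\mathbb H^3$ and \eqref{slope} now give $A_g(v_i)\geq\AH(v_i)-o(1)$. This contradicts Theorem \ref{gap}.
\end{proof}

\section{Exhaustion of isoperimetric regions}

We assume the hypotheses of Theorem \ref{main}. It remains to exclude the cylinder in Proposition \ref{limit}.

\begin{prop}\label{total}
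Every component $S$ of the limit surface in Proposition \ref{limit} has $K\in L^1(S)$ and $\int_SK>0$.
\end{prop}

\begin{proof}
The negative part of $q$ is integrable, so \eqref{stab} with $\phi=1$ shows that $q\in L^1$ and $\int_Sq\leq0$. The functions $R+6$ and $q-|\mathring A|^2=\Ric(\nu,\nu)+2$ are $O(e^{-3r})$, hence integrable. By \eqref{gauss}, $K\in L^1$ and
$$\int_SK=\frac12\int_S\big(R+6+|\mathring A|^2\big)-\int_Sq\geq0.$$

Suppose that equality holds. Then $\mathring A=0$ and $\int_Sq=0$. For $\psi\in C_c^\infty(S)$, inequality \eqref{stab} with $\phi=1+\varepsilon\psi$ gives $2\varepsilon\int_Sq\psi\leq O(\varepsilon^2)$ for both signs of $\varepsilon$. So $q=0$, that is, $\Ric(\nu,\nu)=-2$. Since $A$ equals the induced metric, the Codazzi equation gives $\Ric(\nu,X)=0$ for $X$ tangent to $S$. Thus $\nu$ lies in the kernel of $\Ric+2g$ at every point of $S$.

On the other hand, $g-Q=dr^2+\lambda^2\sigma$ on each end, where
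$$\lambda=\Big(\sinh^2r+\frac m{3\sinh r}\Big)^{1/2}=\sinh r\,\Big(1+\frac43me^{-3r}+O(e^{-5r})\Big).$$
Up to $o(e^{-3r})$, the radial and tangential sectional curvatures of this warped product are
$$-\frac{\lambda''}\lambda=-1-4me^{-3r},\qquad\frac{1-(\lambda')^2}{\lambda^2}=-1+8me^{-3r}.$$
The term $Q$ changes the curvature by $o(e^{-3r})$. So the eigenvalues of $e^{3r}(\Ric+2g)$ tend to $-8m$, $4m$, $4m$, and $\Ric+2g$ is nondegenerate for large $r$. This is a contradiction, because $r$ is unbounded on the noncompact, properly embedded surface $S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $\{D_i\}$ is not an exhaustion, pass to a subsequence such that some fixed compact set is contained in none of the $D_i$. No further subsequence is an exhaustion, and by Proposition \ref{nodrift} none drifts to infinity. So the third case of Proposition \ref{limit} holds. For each component $S$ of the limit, Proposition \ref{total} and (F4) give $\chi(S)>0$. Hence $S$ is conformally $\mathbb C$.
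\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{hawking}}]
We argue as in \cite{JSZ}. Christodoulou and Yau \cite{CY} showed that a constant mean curvature sphere that is stable in the sense of (F1) satisfies
$$\frac23\int_{\Sigma_i}\big(R+6+|\mathring A|^2\big)\leq16\pi-\int_{\Sigma_i}(H_i^2-4).$$
Since $m_H(\Sigma_i)$ is bounded above and $P(D_i)\to\infty$, both sides tend to $0$. The Gauss equation can be written as
$$K=\kappa+\tfrac14(H^2-4)-\tfrac12|\mathring A|^2,$$
where $\kappa-1$ is the ambient sectional curvature of the tangent plane, so that $\kappa=O(e^{-3r})$. The Gauss--Bonnet theorem then gives $\int_{\Sigma_i}\kappa\to0$.

If $\{D_i\}$ is not an exhaustion, let $\Sigma$ be the limit surface from Theorem \ref{main}. The tail estimate in \eqref{growth} gives $\int_\Sigma\kappa=0$. But $\kappa\geq K$ on $\Sigma$, so $\int_\Sigma\kappa>0$ by Proposition \ref{total}. This contradiction proves the corollary.
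\end{proof}

\end{document}
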